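# Hubs and layers in preferential attachment with neighbour degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study random trees in which the attractiveness of a vertex depends on the degrees of its neighbours as well as on its own degree. Examples are Dangalchev's two-level model, the k2 model of Falkenberg et al., and superlinear preferential attachment with redirection. We prove that, almost surely, exactly one hub forms and the diameter stays bounded. We find three phases and compute, in each of them, the asymptotics of the maximal degree and the limiting degree distribution. In particular, the trees of the two-level model and of the k2 model are not scale-free. Their maximal degree is asymptotic to $(9n)^{2/3}/6$, half of the vertices lie at distance two and half at distance three from the hub, and the limiting degree distribution has a tail of order $(2/3)^k$.

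**Keywords.** Preferential attachment, k2 model, two-level model, redirection, explosion, condensation.

**2020 Mathematics Subject Classification.** Primary 05C80; Secondary 60J27, 90B15.

## 1 Introduction

In the preferential attachment model of [BA99], a network grows by the arrival of new vertices, each of which links to an old vertex chosen with probability proportional to its degree. The resulting degree distribution is a power law, see [BRST01]. The degree is, however, a crude measure of attractiveness. It gives the same weight to a vertex adjacent to three leaves and to a vertex adjacent to three hubs.

A natural refinement is to look one step further. Given a tree $\mathcal G_n$ with vertices $1,\dots,n$, form $\mathcal G_{n+1}$ by joining the vertex $n+1$ to an old vertex $v$, chosen with probability proportional to
$$\sum_{u\sim v}\deg_{\mathcal G_n}(u). \tag{1}$$
This is the number of vertices at distance one or two from $v$. Dangalchev [Dan04] proposed adding a multiple of (1) to the degree as a way of generating scale-free networks (the *two-level model*). The rule (1) itself is the *k2 model* of Falkenberg et al. [F+20]. Their simulations show a long initial period in which the network resembles that of [BA99], followed by a plateau in the degree distribution and an effect resembling gelation. They argue by a continuum approximation that the usual scaling assumptions are inconsistent, and they point out that exact results are hard to obtain. To our knowledge, the limiting behaviour of neither model has been established.

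Much more is known when the weight of a vertex is a function of its own degree. The tree then embeds into a branching process, which yields the degree distribution for sublinear weights [RTV07]. For superlinear powers, a single vertex receives almost all edges, as predicted in [KRL00] and proved in [OS05]. General explosive branching processes and models with fitness are treated in [IL23, Lod24].

Rules that involve the neighbours are less well understood. In [FI22], neighbours contribute through weights that are fixed at their birth. In the random friend tree [AB+26], a neighbour of degree $k$ contributes $1/k$. A two-parameter family combining nonlinear attachment with redirection to a random neighbour has been considered in the physics literature, see [HK26, Appendix D] and the reference given there. We know of no rigorous result on its superlinear range.

In this article we determine the asymptotics of all trees in which the contribution of a neighbour grows like a positive power of its degree. The result covers the two-level model, the k2 model and the whole superlinear range of the redirection model. We treat one edge per new vertex. The versions with several edges per vertex remain open.

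The main difficulty is that different subtrees do not evolve independently. A vertex of large degree accelerates its neighbours, which accelerate it in return, and in continuous time this feedback leads to an explosion. If one postulates that the explosion has a single centre, the exponents can be guessed from rate equations. In branching models the centre is unique because independent explosion times without atoms cannot coincide, an argument going back to Rubin, see [Dav90]. Here two competing centres may be adjacent and drive each other.

We replace independence by a sensitivity estimate. If one side of the tree is delayed by $\delta$, a centre on the other side explodes less than $\delta/2$ later. Delaying the whole tree postpones the explosion by exactly $\delta$, and this leaves no room for two centres. Once the centre is known to be unique, a bootstrapping argument turns rough bounds on its degree into exact asymptotics.

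## 2 Definitions and main results

Let $f:\mathbb N\to(0,\infty)$ and $g:\mathbb N\to[0,\infty)$. The *weight* of a vertex $v$ in a finite tree $G$ is
$$w_G(v)=g(\deg_G(v))+\sum_{u\sim v}f(\deg_G(u)).$$
The tree $\mathcal G_2$ consists of the edge $\{1,2\}$. Given $\mathcal G_n$, we obtain $\mathcal G_{n+1}$ by joining the vertex $n+1$ to the vertex $v\le n$ with probability
$$\frac{w_{\mathcal G_n}(v)}{Z_n},\qquad\text{where } Z_n=\sum_{u=1}^n w_{\mathcal G_n}(u).$$
We then call $v$ the *parent* of $n+1$, and $n+1$ a *child* of $v$. The vertices $1$ and $2$ count as each other's parent, but not as children. We write $\deg_n$ for $\deg_{\mathcal G_n}$.

**Assumptions.** Let $\gamma>0$ and set
$$\alpha=1+\gamma,\qquad p=1+\frac1\gamma,\qquad \beta_c=1+\frac{\gamma^2}{1+\gamma}.$$

- **(A1)** The functions $f$ and $g$ are non-decreasing.
- **(A2)** $f(k)/k^\gamma\to1$ as $k\to\infty$.
- **(A3)** $g(k)/k^\beta\to a$ for some $\beta\ge\beta_c$ and $a\in[0,\infty)$, where $a>0$ if $\beta>\beta_c$.

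Every $g$ with $g(k)=o(k^{\beta_c})$, including $g\equiv0$, satisfies (A3) with $\beta=\beta_c$ and $a=0$. The value $1$ of the limit in (A2) is no restriction, since all weights may be multiplied by a constant.

**Example 2.1.** *The k2 model and the two-level model.* The rule (1) is given by $f(k)=k$ and $g\equiv0$. The two-level model has weights $\deg(v)+C\sum_{u\sim v}\deg(u)$ with $C>0$, and corresponds to $f(k)=k+1/C$ and $g\equiv0$.

**Example 2.2.** *Superlinear attachment with redirection.* Select a vertex with probability proportional to $\deg^\alpha$, where $\alpha>1$. Attach to it with probability $1-r$, and to a uniformly chosen neighbour with probability $r\in(0,1]$. This corresponds to $f(k)=k^\gamma$ and $g(k)=\frac{1-r}{r}k^\alpha$.

If $\beta=\beta_c$, let $\kappa$ be the unique positive solution of
$$\frac ap\,\kappa^{-1/p}+\mathrm B(\alpha,p)\,\kappa^{-\gamma}=1, \tag{2}$$
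where $\mathrm B$ is the Beta function, and put
$$b=\mathrm B(\alpha,p)\,\kappa^{-\gamma}\in(0,1],\qquad x_n=\Big(\frac{(p+1)\,n}{(1+b)\,\kappa}\Big)^{1/(p+1)}.$$
For $a=0$ one has $b=1$ and $\kappa=\mathrm B(\alpha,p)^{1/\gamma}$.

**Theorem 2.3.** *Assume (A1)–(A3). Almost surely, the diameters of the trees $\mathcal G_n$ are bounded, and there is a vertex $h$ such that*
$$D_n:=\deg_n(h)\to\infty\qquad\text{and}\qquad\max_{v\ne h}\deg_n(v)=O(D_n^{1/p}).$$
*Let $N_n^{(j)}$ be the number of vertices of $\mathcal G_n$ at distance $j$ from $h$. The following hold almost surely.*

**(i) Three-layer phase.** *If $\beta=\beta_c$, then*
$$D_n\sim\kappa x_n^p,\qquad Z_n\sim(1+b)D_n^\alpha,\qquad \frac{N_n^{(2)}}n\to\frac1{1+b},\qquad\frac{N_n^{(3)}}n\to\frac b{1+b}.$$
*The degree of a fixed vertex is asymptotic to $x_n$ at distance one from $h$, asymptotic to $\kappa^{-\gamma}\log x_n$ at distance two, and bounded at larger distances. Let $\chi=(1+2\gamma)/\gamma^2$ and $j\in\mathbb N$. The number of vertices at distance at least $3+j$ from $h$ is unbounded and equal to $n^{1-j/\chi+o(1)}$ if $j\le\chi$, and it is bounded if $j>\chi$.*

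**(ii) Two-layer phase.** *If $\beta_c<\beta<\alpha$, then*
$$D_n\sim\big(a(1+\alpha-\beta)\,n\big)^{1/(1+\alpha-\beta)},\qquad \frac{N_n^{(2)}}n\to1.$$

**(iii) Condensation phase.** *If $\beta=\alpha$, then $D_n/n\to a/(1+a)$ and $N_n^{(2)}/n\to1/(1+a)$. If $\beta>\alpha$, then $D_n/n\to1$.*

**Remark 2.4.** In phase (i) the maximal degree has order $n^{(1+\gamma)/(1+2\gamma)}$. The exponent decreases in $\gamma$, so a stronger preference for well-connected neighbours produces a smaller hub. In Example 2.2 the maximal degree is asymptotic to $(1-r)n$ for $r<1$, and has order $n^{\alpha/(2\alpha-1)}$ for $r=1$.

We turn to the degree of a typical vertex. For $k\in\mathbb N$ let
$$\mu_n(k)=\frac1n\,\#\{v\le n:\deg_n(v)>k\},$$
and let $\pi_k(m)$ be the probability that a Poisson variable of mean $m$ is at least $k$.

**Theorem 2.5.** *Assume (A1)–(A3). For every $k\in\mathbb N$, $\mu_n(k)$ converges almost surely to a constant $\mu(k)$.*

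*(i) If $\beta=\beta_c$, then*
$$\mu(k)=\frac{p(p+1)}{1+b}\int_0^1\!\!\int_0^z\pi_k(m(y,z))\,y^{p-1}\,dy\,dz,\qquad m(y,z)=\kappa^{-\gamma}\int_z^1\Big(1-\frac yr\Big)^\gamma\frac{dr}r .$$
*Moreover, $\mu(k)$ lies between two positive multiples of $(1+(p+1)\kappa^\gamma)^{-k}$.*

*(ii) If $\beta=\alpha$, then $\mu(k)=a(1+a)^{-k-1}$.*

*(iii) In all other cases $\mu(k)=0$.*

For $\gamma=1$ and $a=0$ we have $\alpha=p=2$, $\kappa=1/6$, $x_n=(9n)^{1/3}$ and $\chi=3$. This gives the following.

**Corollary 2.6.** *In the k2 model, and in the two-level model with any $C>0$, the following hold almost surely.*

- *The maximal degree is asymptotic to $(9n)^{2/3}/6$.*
- *A fixed vertex at distance one or two from $h$ has degree asymptotic to $(9n)^{1/3}$ or $2\log n$, respectively.*
- *The proportions of vertices at distance two and at distance three from $h$ both tend to $1/2$.*
- *Infinitely many vertices arrive at distance six from $h$, and only finitely many at larger distances.*
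- *The degree distribution converges, and $\mu(k)$ is of order $(2/3)^k$.*

Thus the power law of the Barabási–Albert tree, which is the case $C=0$, is destroyed by every $C>0$.

### Outline of the article

Section 3 embeds the tree in continuous time and proves a priori bounds near the explosion time.

Section 4 contains the proof of Theorem 2.3. We first show that each vertex grows either at the maximal speed or much more slowly. This is analogous to the non-degeneracy of blow-up for semilinear heat equations [GK89]. We then prove that exactly one vertex grows at the maximal speed. Its degree approximately solves a nonlinear Volterra equation. To identify the constant $\kappa$ we use the bootstrapping technique of [DO14], in which an asymptotic bound is fed back into the dynamics and compared with the fixed point of the resulting map.

Section 5 contains the proof of Theorem 2.5.

## 3 Preliminaries

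We use a continuous-time embedding in the manner of [AK68], in which each vertex produces children at a rate equal to its current weight. Let $\tau_v$ be the birth time of $v$, with $\tau_1=\tau_2=0$. Let $d_v(t)$ and $w_v(t)$ be its degree and weight at time $t$, taken right-continuous. The process can be built from independent unit rate Poisson processes $P_1,P_2,\dots$ by
$$d_v(t)=1+P_v(\Lambda_v(t)),\qquad \Lambda_v(t)=\int_{\tau_v}^tw_v(r)\,dr. \tag{3}$$
It is defined for $t<T:=\lim_n\tau_n$, and we identify $\mathcal G_n$ with its state at time $\tau_n$. By (A1), every $w_v$ is non-decreasing. We write $N(t)$ for the number of vertices and $\Delta(t)$ for the maximal degree.

We will use the exponents
$$q=\frac1{\beta-1},\qquad\nu=\frac qp .$$
One checks that
$$\beta_c-1=\frac\gamma p=\gamma-\frac1p,\qquad \nu<q,\qquad\gamma\nu\le1,\qquad\gamma q\le\nu+1\le p. \tag{4}$$
The last three inequalities are equalities if $\beta=\beta_c$, and they are strict otherwise.

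**Lemma 3.1.** *Let $M$ be a counting process on $[0,T)$ with continuous compensator $A$, both starting at zero. For $\varepsilon\in(0,1]$ and $y>0$,*
$$\mathbb P\big(|M(t)-A(t)|>\varepsilon A(t)+y\text{ for some }t<T\big)\le2e^{-\varepsilon y}.$$
*In particular, almost surely, either both processes are bounded or $M(t)\sim A(t)$ as $t\uparrow T$.*

*Proof.* The processes $\exp(\pm\varepsilon M-(e^{\pm\varepsilon}-1)A)$ are non-negative local martingales on $[0,T)$. Apply the maximal inequality, using $e^\varepsilon-1\le\varepsilon(1+\varepsilon)$ and $1-e^{-\varepsilon}\ge\varepsilon(1-\varepsilon)$. ∎

**Lemma 3.2.** *Almost surely, $T<\infty$ and $\sup_{t<T}(T-t)^q\Delta(t)<\infty$.*

*Proof.* Let $\sigma_k$ be the first time at which $\Delta\ge k$. Before $\sigma_k$, the total birth rate is at most a constant times $N$, so there is no explosion, while vertex $1$ has rate at least $f(1)$. Hence $\sigma_k<T$ almost surely, and clearly $\sigma_k\uparrow T$.

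We claim that, for a suitable deterministic $K$ and $\delta_k=Kk^{1-\beta}$,
$$\mathbb P(\sigma_{2k}-\sigma_k>2\delta_k)=O(1/k). \tag{5}$$
Let $v$ have degree $k$ at time $\sigma_k$. On the event in (5) there is no explosion before $\sigma_k+2\delta_k$. We may therefore bound the births at distinct vertices from below by independent Poisson processes.

If $a>0$ and $k$ is large, then $v$ has rate at least $ak^\beta/2$. With $K=4/a$, (5) follows from Chebyshev's inequality.

If $a=0$, then $\beta=\beta_c$. Choose $c>0$ with $f(j)\ge cj^\gamma$ for all $j$, and let $K=16/c$. Each of the $k$ neighbours of $v$ has rate at least $ck^\gamma$, and $ck^\gamma\delta_k=16k^{1/p}$ by (4). A Poisson variable with this mean exceeds $k^{1/p}$ with probability at least $3/4$. So, with probability $1-O(1/k)$, at least $k/2$ neighbours have degree at least $k^{1/p}$ at time $\sigma_k+\delta_k$. From then on $v$ has rate at least $ck^\beta/2=8k/\delta_k$. With probability $1-O(1/k)$ it then gains $k$ children within a further time $\delta_k$. This proves (5).

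By the Borel–Cantelli lemma and summation, $T-\sigma_{2^j}=O(2^{-j/q})$ almost surely. Since $\Delta<2^{j+1}$ on $[\sigma_{2^j},\sigma_{2^{j+1}})$, the lemma follows. ∎

From now on we write
$$s=s(t)=T-t,\qquad L=L(t)=\max\{1,\log(1/s)\}.$$
Asymptotic notation refers to $t\uparrow T$. Constants $c,C,C_\varepsilon$ are positive and finite and may be random. They do not depend on $t$ or, unless a vertex has been fixed, on the vertex.

**Lemma 3.3.** *Almost surely,*
$$\log N(t)\le C+C\int_0^t\Delta(r)^{1/q}\,dr\qquad\text{for all }t<T, \tag{6}$$
*and, for every $\varepsilon>0$,*
$$|d_v(t)-\Lambda_v(t)|\le\varepsilon\Lambda_v(t)+C_\varepsilon L(t)\qquad\text{for all }t<T\text{ and }v\le N(t). \tag{7}$$

*Proof.* Let $Q=\sum_vd_v^\alpha$. A birth at $v$ increases $Q$ by at most a deterministic multiple of $d_v^\gamma$. Hence the drift of $Q$ is at most a deterministic multiple of
$$\sum_vd_v^{\gamma+\beta}+\sum_vd_{u(v)}^\gamma d_v^\gamma,$$
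where $u(v)$ is the parent of $v$. The first sum is at most $\Delta^{\beta-1}Q$. For the second, note that
$$d_u^\gamma d_v^\gamma=d_u^{\beta_c-1}(d_u^\gamma)^{1/\alpha}(d_v^\alpha)^{\gamma/\alpha}\le\Delta^{\beta-1}(d_u^\gamma+d_v^\alpha).$$
A vertex $u$ is the parent of at most $d_u$ vertices, so the second sum is at most $2\Delta^{\beta-1}Q$. Thus, for a deterministic $K$, the process $Q(t)\exp(-K\int_0^t\Delta^{1/q})$ is a non-negative local supermartingale on $[0,T)$. It is almost surely bounded, and $N\le Q$ gives (6).

By Lemma 3.2 it follows that $\log N=O(L)$. Apply Lemma 3.1 to the births at $v$, with $y=2\varepsilon^{-1}\log(v+1)$. The Borel–Cantelli lemma gives $|d_v-\Lambda_v|\le\varepsilon\Lambda_v+C_\varepsilon\log(v+1)$ for all $v$, and (7) follows. ∎

We will repeatedly use the following elementary fact. If $\varphi\ge0$ is non-decreasing and $\rho\ge0$ is integrable on $[0,T)$, then for every $\varepsilon>0$
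$$\int_0^t\varphi\rho\le\varepsilon\varphi(t)+C_\varepsilon. \tag{8}$$
To see this, split the integral at a time $t_\varepsilon$ with $\int_{t_\varepsilon}^T\rho\le\varepsilon$. For $\varphi=d_v$, set to zero before $\tau_v$, the constant can be chosen independently of $v$, because $d_v(t_\varepsilon)\le\Delta(t_\varepsilon)$.

## 4 Proof of Theorem 2.3

We work on the almost sure event on which Lemmas 3.2 and 3.3 hold. For a vertex $v$ with parent $u$, put
$$X_v(t)=\int_{\tau_v}^tf(d_v(r))\,dr,\qquad Y_v(t)=\int_{\tau_v}^tf(d_u(r))\,dr.$$
Our first lemma says that a vertex born late is driven by its parent alone.

**Lemma 4.1.** *There is a random $t_0\in(0,T)$ with the following property. Call $v$ young if $\tau_v>t_0$, and old otherwise. Then, for all young $v$, all $t\in[\tau_v,T)$ and all $\varepsilon>0$,*
$$d_v\le Cs^{-\nu}\qquad\text{and}\qquad|d_v-Y_v|\le\varepsilon Y_v+C_\varepsilon L. \tag{9}$$

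*Proof.* By Lemma 3.2, (4) and (7), there is $C_0$ such that
$$f(k)\le C_0k^\gamma,\qquad g(k)\le C_0k^\beta,\qquad f(\Delta)\le C_0s^{-\nu-1},\qquad d_v\le2\Lambda_v+C_0L.$$
Set
$$K_1=6C_0/\nu,\qquad K_2=4C_0K_1^\gamma+2C_0,\qquad\rho=C_0(K_1s^{-\nu})^{1/q}+C_0(K_2L)^\gamma.$$
Since $\nu/q=1/p<1$, the function $\rho$ is integrable. Choose $t_0$ with $T-t_0\le1/e$ and $\int_{t_0}^T\rho\le1/4$. We claim that on $[t_0,T)$
$$d_v\le K_1s^{-\nu}\ \text{ if $v$ is young},\qquad d_v\le K_2L\ \text{ if the parent of $v$ is young}. \tag{10}$$

The right-hand sides increase in $t$, and degrees change only at birth times. So it suffices to deduce (10) at time $t$ from its validity on $[t_0,t)$. Let $v$ be young, with parent $u$. Every other neighbour of $v$ has the young parent $v$. Hence, on $[\tau_v,t)$,
$$f(d_u)\le w_v\le f(d_u)+\rho\,d_v. \tag{11}$$
It follows that $\Lambda_v(t)\le Y_v(t)+d_v(t)/4$, and therefore
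$$d_v(t)\le4Y_v(t)+2C_0L(t).$$
Now $Y_v\le C_0s^{-\nu}/\nu$ and $L\le s^{-\nu}/\nu$, which gives the first bound in (10). If $u$ is young, then $Y_v(t)\le C_0K_1^\gamma\int_{t_0}^ts^{-\gamma\nu}\le C_0K_1^\gamma L(t)$, which gives the second.

Thus (10) and (11) hold up to time $T$. By (8) we obtain $0\le\Lambda_v-Y_v\le\varepsilon d_v+C_\varepsilon$. Together with (7) and $d_v\le4Y_v+2C_0L$, this proves (9). ∎

We call a vertex $v$ a *hub* if $\liminf_{t\uparrow T}s^qd_v(t)>0$. Since $\nu<q$, every hub is old.

**Lemma 4.2.** *The vertices that are not hubs satisfy $d_v\le Cs^{-\nu}$, uniformly in $v$. There is at least one hub, and every hub $h$ satisfies $w_h\ge cs^{-q-1}$ near $T$.*

*Proof.* There are only finitely many old vertices, so for the first claim we may fix an old vertex $v$ that is not a hub. Since $d_v$ is non-decreasing and $f(\Delta)\le Cs^{-p}$,
$$X_v(t)\le C\int_0^\infty\min\{d_v(t)^\gamma,r^{-p}\}\,dr\le Cd_v(t)^{1/p}.$$
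By (9), the young children of $v$ have degree at most $C(d_v^{1/p}+L)$. Each of the finitely many other neighbours contributes at most $Cs^{-\nu-1}$ to $w_v$. As $1+\gamma/p\le\beta$, we get
$$w_v\le C\big(s^{-\nu-1}+d_v^\beta+d_vL^\gamma\big).$$

Consider the barrier $z(t)=Ks^{-\nu}$ with $K\ge1$. Whenever $\Lambda_v\le z$ we have $d_v\le Cz$ by (7), and so
$$\frac{w_v}{z'}\le C_1\Big(\frac1K+(Ks^{q-\nu})^{1/q}+sL^\gamma\Big), \tag{12}$$
where $C_1$ does not depend on $K$. Fix $\eta>0$ with $C_1\eta^{1/q}\le1/2$. Since $v$ is not a hub, (7) provides times $t_1$ arbitrarily close to $T$ with $\Lambda_v(t_1)<\eta\,s(t_1)^{-q}$. Take $K=\eta\,s(t_1)^{\nu-q}$, so that $\Lambda_v(t_1)<z(t_1)$. If $t_1$ is close enough to $T$, then $K\ge1$ and the right-hand side of (12) is less than $1$ on $[t_1,T)$. Hence $\Lambda_v$ never reaches the barrier, and $d_v=O(s^{-\nu})$.

If there were no hub, then $\Delta^{1/q}=O(s^{-1/p})$ would be integrable. By (6), $N$ would be bounded, which is impossible.

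Finally, a hub satisfies $cs^{-q}\le\Lambda_h\le Cs^{-q}$ near $T$. As $w_h$ is non-decreasing, for fixed $K>1$ and small $s$ we have
$$(K-1)\,s\,w_h(T-s)\ge\Lambda_h(T-s)-\Lambda_h(T-Ks)\ge(c-CK^{-q})\,s^{-q}.$$
It remains to choose $K$ large. ∎

To prove that the hub is unique, we study how the explosion time reacts to a delay. Start the process at time $0$ from an arbitrary finite tree $G$ with at least two vertices. In this part of the proof we label vertices genealogically, so that the $i$-th new child of $v$ is called $vi$. Each potential vertex $v$ has its own Poisson process $P_v$ and has $P_v(\Lambda_v(t))$ new children at time $t$. We set $w_v=0$ before the birth of $v$. This construction gives the same Markov process.

For $v\in G$, let $\xi_v$ be the first point of $P_v$. We fix all other spacings of all the Poisson processes. The evolution is then a deterministic function of $\xi\in(0,\infty)^G$, with simultaneous births allowed. We denote it by $\mathcal G^\xi(t)$, for $t<T(\xi)$.

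Put $U_v=\Lambda_v-\xi_v$ for $v\in G$, and $U_v=\Lambda_v$ otherwise. The vertex $vi$ is present exactly when $U_v$ has reached a threshold that does not depend on $\xi$. Thus the tree is a non-decreasing function of $U$, and $U_v'=w_v$.

We use the following form of the comparison principle for cooperative systems. Let $H\subset G$, and let $\bar H$ consist of $H$ and all potential vertices $vi_1\dots i_k$ with $v\in H$. Let $U,U^*$ be non-decreasing, absolutely continuous paths with locally finitely many births, and let $U\le U^*$ on $\bar H$ at time $0$. Suppose that $U_v'\le (U_v^*)'$ for all $v\in\bar H$, at almost every time at which the tree of $U$ is contained in the tree of $U^*$ within $\bar H$. Then $U\le U^*$ on $\bar H$ at all times.

Indeed, if $U\le U^*$ on $\bar H$ at some time, the containment persists until the next birth of $U$ in $\bar H$. So the inequality holds up to and including that birth, and we conclude by induction.

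Let $\omega=(w_G(v))_{v\in G}$. We have the following two properties.

- **(a)** If $\xi\le\tilde\xi$, then $T(\xi)\le T(\tilde\xi)$, and $\mathcal G^{\tilde\xi}(t)\subset\mathcal G^\xi(t)$ for $t<T(\xi)$.
- **(b)** For $\delta>0$, $\mathcal G^{\xi+\delta\omega}(t)=\mathcal G^\xi((t-\delta)_+)$ and $T(\xi+\delta\omega)=T(\xi)+\delta$.

Property (a) follows from (A1) and the comparison principle with $H=G$. For (b), note that under $\xi+\delta\omega$ no birth occurs up to time $\delta$, at which time $U=-\xi$ on $G$.

For adjacent vertices $h,u$ of $G$, put $F(t)=f(d_u(t))$ and $W(t)=w_h(t)-F(t)$. Both functions are non-decreasing. Define
$$I^\xi(h,u)=\int_{(0,T(\xi))}\frac{dF(t)}{W(t)},$$
with the convention that $I^\xi(h,u)=\infty$ if $W(0)=0$.

**Lemma 4.3.** *Let $H$ be the component of $h$ after removal of the edge $\{h,u\}$ from $G$. Suppose that $T(\xi)<\infty$ and that $d_h(t)\to\infty$ under $\xi$. If $\xi\le\tilde\xi\le\xi+\delta\omega$ and $\tilde\xi=\xi$ on $H$, then*
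$$T(\tilde\xi)\le T(\xi)+\delta\,I^\xi(h,u).$$

*Proof.* We may assume that $I^\xi(h,u)<\infty$. Quantities belonging to $\tilde\xi$ carry a tilde. Set $F(t)=F(0)$ for $t<0$, and define the time change
$$\psi(t)=t+\int_0^t\frac{F(r)-F(r-\delta)}{W(r)}\,dr.$$
Since $W$ is non-decreasing, Fubini's theorem gives $\psi(T)\le T+\delta I^\xi(h,u)$.

Suppose that $\tilde T>\psi(T)$, and let $U^*(t)=\tilde U(\psi(t))$ for $t<T$. Initially $U^*=U$ on $\bar H$. Consider a time $t$ at which $\mathcal G^\xi(t)$ is contained in $\mathcal G^{\tilde\xi}(\psi(t))$ within $\bar H$.

For $v\in\bar H\setminus\{h\}$, the weight of $v$ is a non-decreasing function of the part of the tree in $\bar H$. As $\psi'\ge1$, we get $(U_v^*)'(t)\ge U_v'(t)$.

For the same reason $\tilde W(\psi(t))\ge W(t)$. Moreover, (a) and (b) give $\tilde F(\psi(t))\ge\tilde F(t)\ge F(t-\delta)$. Therefore
$$(U_h^*)'(t)\ge\Big(1+\frac{F(t)-F(t-\delta)}{W(t)}\Big)\big(W(t)+F(t-\delta)\big)\ge W(t)+F(t)=U_h'(t).$$

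The comparison principle now yields $\tilde d_h(\psi(t))\ge d_h(t)\to\infty$. This contradicts $\tilde T>\psi(T)$. ∎

**Proposition 4.4.** *Almost surely, there is exactly one hub.*

*Proof.* Let $h\ne h'$ be vertices of a finite tree $G$, and let $u$ and $u'$ be their respective neighbours on the path joining them. For the process started from $G$, let $E$ be the event that
$$T<\infty,\qquad d_h\to\infty,\qquad d_{h'}\to\infty,\qquad I^\xi(h,u)<\tfrac12,\qquad I^\xi(h',u')<\tfrac12 .$$
We first show that $\mathbb P(E)=0$.

Let $H$ and $H'$ be the components that Lemma 4.3 associates with $(h,u)$ and $(h',u')$. They are disjoint. Suppose that $E$ occurs both for $\xi$ and for $\tilde\xi=\xi+\delta\omega\mathbf 1_{H'}$, where $\delta>0$. Apply Lemma 4.3 at $h$ to the pair $(\xi,\tilde\xi)$, and at $h'$ to the pair $(\tilde\xi,\xi+\delta\omega)$. This gives
$$T(\xi+\delta\omega)<T(\tilde\xi)+\frac\delta2<T(\xi)+\delta,$$
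in contradiction to (b). So every line in direction $\omega\mathbf 1_{H'}$ contains at most one $\xi$ for which $E$ occurs. The vector $\xi$ has a density and is independent of the spacings that we fixed. By Fubini's theorem, $\mathbb P(E)=0$.

We return to the original process. Let $h$ be a hub and $u$ one of its neighbours. We have $F\le Cs^{-\nu-1}$, and $w_h\ge cs^{-q-1}$ by Lemma 4.2. Hence $W\ge cF^{(q+1)/(\nu+1)}$ from some time $t_1<T$ on. Since $F$ is right-continuous and $q>\nu$,
$$\int_{(t_1,T)}\frac{dF}W\le C\int_{f(1)}^\infty y^{-(q+1)/(\nu+1)}\,dy<\infty .$$
The integral over $(\tau_n,T)$ is therefore less than $1/2$ for large $n$.

If there are two hubs $h,h'$, it follows that for some $n$ the process restarted at $\tau_n$ lies in the event $E$ belonging to $(\mathcal G_n,h,h')$. By the strong Markov property and a union over the countably many triples $(n,h,h')$, this has probability zero. ∎

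From now on $h$ is the hub and $D=d_h$, so that $D\asymp s^{-q}$. We write $X=X_h$, with $X=0$ before $\tau_h$, and $y_v=X(\tau_v)$. Let $V_j=V_j(t)$ be the set of vertices at distance $j$ from $h$, and let $N_j=|V_j|$. For $v\ne h$, let $v^-$ be the neighbour of $v$ in the direction of $h$.

**Lemma 4.5.** *For every $\varepsilon>0$, uniformly in the vertices,*
$$|d_v-(X-y_v)|\le\varepsilon X+C_\varepsilon L\quad(v\in V_1),\qquad d_v\le CL\quad(v\in V_j,\ j\ge2), \tag{13}$$
$$w_v=f(d_{v^-})+O(d_v\,s^{-1/p})\quad(v\ne h). \tag{14}$$
*Moreover, almost surely,*
$$N_2=\int_{\tau_h}^tDf(D)+o(N),\qquad N_3=\int_{\tau_h}^t\sum_{v\in V_1}(d_v-1)f(d_v)+o(N),\qquad\sum_{j\ge4}N_j=o(N). \tag{15}$$

*Proof.* By Lemma 4.2 and (4), all $v\ne h$ satisfy
$$f(d_v)\le C/s,\qquad X_v\le CL,\qquad g(d_v)\le Cd_vs^{-1/p}.$$
As $h$ is old, a young vertex $v$ lies in $V_1$ exactly when its parent is $h$. In that case $Y_v=X-y_v$, and otherwise $Y_v\le CL$. So (13) for young vertices follows from (9).

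Let $v\neq h$ be one of the finitely many old vertices. Its young children have degree $O(L)$, and it has finitely many other neighbours. Hence
$$w_v=\mathbf 1_{\{v\in V_1\}}f(D)+O(1/s)+O(d_vs^{-1/p}).$$
Integrating, and using (8) and (7), we obtain (13) for $v$.

For any $v\ne h$, all neighbours other than $v^-$ are at distance at least two from $h$. Thus (13) implies (14).

The process $N_{j+1}$ jumps at rate $\sum_{v\in V_j}w_v$. The error terms in (14) add up to $O(Ns^{-1/p})$, and so do the terms $f(d_{v^-})$ of the vertices at distance at least three. By (8), their time integral is $o(N)$. Now (15) follows from Lemma 3.1, applied for each of the countably many possible values of $h$. ∎

The next lemma contains the bootstrapping step.

**Lemma 4.6.** *If $\beta=\beta_c$, then $X\asymp s^{-1/\gamma}$, $D\sim\kappa X^p$ and $\sum_{v\in V_1}d_v^\alpha\sim bD^\alpha$.*

*Proof.* Here $f(D)\asymp s^{-p}$. Therefore $X\asymp s^{-1/\gamma}$, $D\asymp X^p$ and $L=o(X)$. We use $x=X(t)\in[0,\infty)$ as the time variable, so that $dx=f(D)\,dt$ and $D(x)=\#\{v\in V_1:y_v\le x\}$. Let
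$$S(x)=\sum_{v\in V_1}(x-y_v)^\alpha=\alpha\int_0^x(x-y)^\gamma D(y)\,dy.$$
By (13), $d_v=x-y_v+o(x)$ uniformly on $V_1$. Since $p\beta=p+\gamma$ and $p\alpha=p+\alpha$, it follows that
$$\sum_{v\in V_1}d_v^\alpha=S+o(x^{p\alpha}),\qquad w_h=aD^\beta+\frac{S'}\alpha+o(x^{p\alpha-1}).$$
As $\Lambda_h\sim D$, we have
$$\frac d{dx}\Lambda_h^\alpha=\frac{\alpha\Lambda_h^\gamma\, w_h}{f(D)}=(\alpha+o(1))\,w_h.$$
Integration gives
$$D(x)^\alpha=\alpha a\int_0^xD(y)^\beta\,dy+\alpha\int_0^x(x-y)^\gamma D(y)\,dy+o(x^{p\alpha}). \tag{16}$$

Note that $\alpha\mathrm B(\alpha,p+1)=\mathrm B(\alpha,p)$. By (16), a bound $\limsup D(x)/x^p\le\theta$ therefore implies the same bound with $\theta$ replaced by
$$\Phi(\theta)=\Big(\frac ap\,\theta^\beta+\mathrm B(\alpha,p)\,\theta\Big)^{1/\alpha}.$$
The same holds for lower bounds on the limit inferior.

Let $\theta_-\le\theta_+$ be the lower and upper limits of $D(x)/x^p$. Both lie in $(0,\infty)$, and we have shown that $\theta_+\le\Phi(\theta_+)$ and $\theta_-\ge\Phi(\theta_-)$. The function
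$$\Big(\frac{\Phi(\theta)}\theta\Big)^\alpha=\frac ap\,\theta^{-1/p}+\mathrm B(\alpha,p)\,\theta^{-\gamma}$$
is strictly decreasing, and by (2) it equals $1$ at $\kappa$. Hence $\theta_+\le\kappa\le\theta_-$. Finally, $S\sim\mathrm B(\alpha,p)\kappa x^{p\alpha}\sim bD^\alpha$. ∎

*Proof of Theorem 2.3.* By Lemma 4.2 and Proposition 4.4, $\max_{v\ne h}d_v=O(s^{-\nu})=O(D^{1/p})$.

Let $M_j$ be the number of vertices at distance at least $3+j$ from $h$. By (13), the vertices at distance at least three have weights between $f(1)$ and $CL^{\alpha+\beta}$. In particular, each of them has bounded $\Lambda_v$, and hence bounded degree. For $j\ge1$, the jump rate of $M_j$ lies between $f(1)M_{j-1}$ and $CL^{\alpha+\beta}M_{j-1}$. Lemma 3.1 gives the following implications.

- If $M_{j-1}\le s^{-r+o(1)}$, then $M_j\le s^{1-r+o(1)}$ when $r\ge1$, and $M_j$ is bounded when $r<1$.
- If $M_{j-1}\ge cs^{-r}$ near $T$, then $M_j\ge c's^{1-r}$ near $T$ when $r>1$, and $M_j\to\infty$ when $r=1$.

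Since $\log M_0\le\log N=O(L)$, the first implication shows that some $M_j$ is bounded. So the diameter is bounded.

*(i) Three-layer phase.* We keep the time variable $x$. By Lemma 4.6, $\sum_{v\in V_1}(d_v-1)f(d_v)\sim bDf(D)$. Thus the two integrals in (15) are asymptotic to $\kappa x^{p+1}/(p+1)$ and to $b\kappa x^{p+1}/(p+1)$, respectively. As $D=o(x^{p+1})$,
$$N\sim\frac{(1+b)\kappa}{p+1}\,x^{p+1},\qquad\text{that is,}\qquad X(\tau_n)\sim x_n.$$
This proves the claims on $D_n$, $N_n^{(2)}$ and $N_n^{(3)}$.

By (13) and Lemma 4.6, $Q=\sum_vd_v^\alpha\sim(1+b)D^\alpha$, and $N=o(Q)$. Since $g(k)+kf(k)\sim k^\alpha$, the total weight $\sum_v(g(d_v)+d_vf(d_v))$ is asymptotic to $Q$. This proves the claim on $Z_n$.

A fixed $v\in V_1$ satisfies $d_v\sim x$ by (13). For $v\in V_2$, the error in (14) is $O(Ls^{-1/p})=o(x^\gamma)$. Hence, uniformly in $v\in V_2$,
$$\frac{d\Lambda_v}{dx}=\frac{w_v}{f(D)}=\frac{\kappa^{-\gamma}}x\Big(\Big(1-\frac{y_{v^-}}x\Big)^\gamma+o(1)\Big). \tag{17}$$
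For fixed $v\in V_2$ this gives $\Lambda_v\sim\kappa^{-\gamma}\log x$, and $d_v\sim\Lambda_v$ by Lemma 3.1.

Finally, $M_0\asymp N\asymp s^{-(p+1)/\gamma}=s^{-\chi}$. The two implications above yield the statement on the distant layers.

*(ii), (iii) Two-layer and condensation phases.* Now $\gamma\nu<1$, and $f(d_v)\le Cs^{-\gamma\nu}$ for $v\ne h$. By (15) and (8), $N_3=o(N)$. Moreover,
$$\sum_{v\in V_1}f(d_v)\le CDs^{-\gamma\nu}=o(D/s)=o(D^\beta),$$
so that $w_h\sim aD^\beta$. Using $D\sim\Lambda_h$ and $dt=d\Lambda_h/w_h$, we find
$$\int_{\tau_h}^tDf(D)=\int_0^{\Lambda_h(t)}\frac{1+o(1)}a\,y^{\alpha-\beta}\,dy\qquad\text{if }\beta\le\alpha,$$
where $o(1)$ refers to $y\to\infty$. This is asymptotic to $D^{1+\alpha-\beta}/(a(1+\alpha-\beta))$. If $\beta>\alpha$, then $Df(D)=o(w_h)$ and the integral on the left is $o(D)$. All remaining claims follow from (15) and $N=D+N_2+o(N)$. ∎

## 5 Proof of Theorem 2.5

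We approximate $\Lambda_v(\tau_n)$ by a quantity that is known at the birth of $v$, and then use the representation (3).

**Lemma 5.1.** *For $3\le v\le n$, let $J_{v,n}\in\{0,1\}$ and $m_{v,n}\in[0,\infty)$ be determined by the evolution up to and including time $\tau_v$. Almost surely on the event*
$$\max_{v:\,J_{v,n}=1}|\Lambda_v(\tau_n)-m_{v,n}|\to0,$$
*one has*
$$\frac1n\sum_{v=3}^nJ_{v,n}\big(\mathbf 1_{\{\deg_n(v)>k\}}-\pi_k(m_{v,n})\big)\to0.$$

*Proof.* The evolution up to $\tau_v$ is a function of $P_1,\dots,P_{v-1}$. Fix $\varepsilon>0$ and let $m^\pm_{v,n}=(m_{v,n}\pm\varepsilon)_+$. For each $n$, the variables
$$J_{v,n}\big(\mathbf 1_{\{P_v(m^\pm_{v,n})\ge k\}}-\pi_k(m^\pm_{v,n})\big),\qquad v=3,\dots,n,$$
are bounded martingale differences. By the Azuma–Hoeffding inequality and the Borel–Cantelli lemma, their sums are almost surely $o(n)$.

On the given event, for large $n$, (3) places $\deg_n(v)-1$ between $P_v(m_{v,n}^-)$ and $P_v(m_{v,n}^+)$ whenever $J_{v,n}=1$. Since $\pi_k$ is $1$-Lipschitz, the claim follows on letting $\varepsilon\downarrow0$. ∎

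*Proof of Theorem 2.5.* We fix a label $h$, define $X$, $y_v$ and $V_j$ with respect to it, and argue on the event that $h$ is the hub. The choices of $J_{v,n}$ and $m_{v,n}$ below are then admissible in Lemma 5.1. Let $\eta\in(0,1)$.

*(i) The case $\beta=\beta_c$.* All but $o(n)$ vertices lie in $V_2\cup V_3$, and at most $N_4=o(n)$ vertices of $V_3$ are not leaves. So only $V_2$ contributes to the limit.

Let $J_{v,n}$ indicate that $v>h$, $v\in V_2$ and $y_v\ge\eta x_n$. For such $v$ put $m_{v,n}=m(y_{v^-}/x_n,\,y_v/x_n)$, where $m(y,z)=0$ for $z>1$. Integrating (17) from $y_v$ to $X(\tau_n)\sim x_n$ verifies the hypothesis of Lemma 5.1.

Next we find the empirical distribution of the birth times. Let $0<y\le z\le1$. By (13) and Lemma 4.6, in the time variable $x$,
$$\#\{v\in V_2:y_{v^-}\le yx,\ y_v\le zx\}=\sum_{u\in V_1:\,y_u\le yx}(d_u(zx)-1)=\kappa x^{p+1}\int_0^y(z-r)\,p\,r^{p-1}\,dr+o(x^{p+1}).$$
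Hence the empirical distribution of the pairs $(y_{v^-}/x_n,\,y_v/x_n)$, $v\in V_2(\tau_n)$, converges weakly to the law with density $p(p+1)y^{p-1}$ on $\{0<y<z<1\}$. The function $m$ is continuous for $z\ge\eta$, and $N_n^{(2)}/n\to1/(1+b)$. Applying Lemma 5.1 and letting $\eta\downarrow0$ gives the formula for $\mu(k)$.

Under the limit law, $\mathcal E=\kappa^{-\gamma}\log(1/z)$ is exponentially distributed with rate $\lambda=(p+1)\kappa^\gamma$. Since $y\le z$,
$$0\le\mathcal E-m(y,z)\le\kappa^{-\gamma}\int_1^\infty\Big(1-\Big(1-\frac1r\Big)^\gamma\Big)\frac{dr}r=:K<\infty.$$
We have $\mathbb E\,\pi_k(\mathcal E)=(1+\lambda)^{-k}$. By lack of memory, $\mathbb E\,\pi_k((\mathcal E-K)_+)=e^{-\lambda K}(1+\lambda)^{-k}$. This proves the bounds on $\mu(k)$.

*(ii) The case $\beta=\alpha$.* Since $\sum_{j\ge3}N_j=o(n)$, only $V_1$ contributes. Here $f(D)\asymp1/s$ and $X=O(L)$. By (13), (14) and $w_h\sim aD^\alpha$, uniformly in $v\in V_1$,
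$$w_v\sim f(D)\sim\frac1a\,\frac d{dt}\log\Lambda_h .$$
Further, $\Lambda_h(\tau_n)\sim D_n\sim an/(1+a)$. So Lemma 5.1 applies with $m_{v,n}=a^{-1}\log(n/v)$ and with $J_{v,n}$ indicating that $v>h$, $v\in V_1$ and $v\ge\eta n$.

The relation $D_n\sim an/(1+a)$ also shows that the points $v/n$, $v\in V_1(\tau_n)$, are asymptotically uniform on $[0,1]$. Letting $\eta\downarrow0$, we obtain
$$\mu(k)=\frac a{1+a}\int_0^1\pi_k\big(a^{-1}\log(1/r)\big)\,dr=\frac a{(1+a)^{k+1}}.$$

*(iii) The remaining cases.* Every vertex other than $h$ that is not a leaf has a neighbour further away from $h$. So the number of non-leaves is at most
$$1+\min\{D_n,N_n^{(2)}\}+\sum_{j\ge3}N_n^{(j)},$$
which is $o(n)$ by Theorem 2.3. ∎
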